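\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{propone}{Property A1}
\newtheorem*{proptwo}{Property A2}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\extr}{extr}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}

\title{A counting proof of posterior contraction\\ for the population polytope in finite admixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

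\begin{abstract}
We give a short, elementary proof of Nguyen's theorem on posterior contraction of the population polytope in a finite admixture model. The proof combines a pointwise lower bound on the marginal likelihood with one explicit test, which counts the individuals whose empirical frequencies fall near a vertex of the true polytope or away from that polytope. No entropy bound or divergence between data distributions is used. The resulting inequality holds for all sample sizes, needs fewer assumptions, and gives a rate that is at most a constant times the square of the original one.
\end{abstract}

\section{Introduction}

Admixture models were introduced in population genetics by Pritchard, Stephens and Donnelly \cite{PSD} and, as topic models, in text analysis by Blei, Ng and Jordan \cite{BNJ}. There are $k$ populations, described by frequency vectors $\theta_1,\dots,\theta_k$ in the probability simplex $\Delta^d$. Each of $m$ individuals receives a random convex combination of these vectors, and $n$ draws from that combination are observed. The hidden frequency vectors of the individuals thus form a sample from the \emph{population polytope} $G=\conv(\theta_1,\dots,\theta_k)$.

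Nguyen \cite[Theorem 1]{N} proved that the posterior distribution of $G$ contracts around the true polytope $G_0$ at the rate
\begin{equation}\label{eq:old}
\delta_{m,n}=\Bigl[\frac{\log m}{m}+\frac{\log n}{n}+\frac{\log n}{m}\Bigr]^{1/(2(p+\alpha))},
\end{equation}
provided $\log\log m\le\log n=o(m)$. Here $p=(k-1)\wedge d$, and $\alpha$ describes how much mass lies near the boundary of the polytope. That proof adapts the theory of Ghosal, Ghosh and van der Vaart \cite{GGV}. It bounds Hausdorff distance by total variation distance, builds Hellinger tests by packing and peeling, and controls Kullback--Leibler neighborhoods through Wasserstein couplings and an inequality of Wong and Shen \cite{WS}.

Tang \emph{et al.} \cite{Tang} studied the consequences of such rates for topic modeling, and Chakraborty, Lei and Nguyen \cite{CLN} extended the approach to mixtures of polytopes. Other work obtains rates for the individual topics in different settings. Wang \cite{Wang} treats maximum likelihood with $n$ fixed, under moment conditions on the law of the proportions. Do \emph{et al.} \cite{Do} treat Dirichlet proportions, and V.~Nguyen and Ho \cite{NH} treat Gaussian observations. These analyses also pass from the distribution of the data to the parameters through an inverse inequality. The purpose of this paper is to prove the theorem of \cite{N} without that passage.

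\subsection*{Overview of results}
For $s>0$ put
\begin{equation}\label{eq:rho}
\rho_{m,n}(s)=\Bigl(\frac{\log(mn)}{m}\Bigr)^{1/s}+\Bigl(\frac{\log n}{n}\Bigr)^{1/2}.
\end{equation}
Theorem~\ref{thm:main} gives contraction at the rate $\rho_{m,n}(p+\alpha)$, which is $O(\delta_{m,n}^2)$, under a subset of the hypotheses of \cite{N}. The condition $n\ge\log m$ is not needed. When the number of vertices is known, or the vertices are separated, Theorem~\ref{thm:second} replaces $p$ by $1$; this contains \cite[Theorem 2]{N}. The minimax lower bounds of \cite{N} are not revisited.

\subsection*{Method of proofs and tools}
The proof rests on two observations. First, the likelihood is a polynomial of degree $mn$ in the parameters, with nonnegative coefficients. Moving the parameters by a small multiple of $1/(mn)$ therefore at most halves it, whatever the data. As a result, a test with polynomially small errors is enough for contraction. Second, if two polytopes are far apart, then some vertex of one is far from the other. The number of individuals observed near that vertex tells the two apart, and this number is binomial.

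The ingredients have precedents. Combining a test with a lower bound on the marginal likelihood is the method of Schwartz \cite{Sch}. Gin\'e and Nickl \cite{GN} showed how to replace Hellinger tests by tests built from concentration inequalities. The first observation is the device used by Blum and Kalai \cite{BK} to analyze Cover's universal portfolio. The role of the mass near the vertices is familiar from set estimation \cite{Bru} and from algorithms for latent simplices \cite{BhK}. The use of empirical frequencies and Hoeffding's inequality to detect this mass comes from the proof of \cite[Theorem 5]{N}, and our three geometric lemmas are counterparts of Lemmas 1--3 there. We apply this idea to the whole sample instead of a single individual, which removes the rest of the machinery. No result of \cite{N} is used.

Section~\ref{sec:main} states the results and Section~\ref{sec:geom} the geometric lemmas. Section~\ref{sec:abs} contains the whole probabilistic argument, and Section~\ref{sec:proofs} deduces the main theorems. The geometric lemmas are proved in the Appendix.

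\subsection*{Notations}
$B(y,\eps)$ is the closed Euclidean ball in $\R^{d+1}$, and $A_\eps=A+B(0,\eps)$. We write $d(y,A)$ and $d(A,A')$ for the infimum of the distances between the points concerned. For a polytope $G$, $\extr G$ is its set of vertices and $\bd G$ is its boundary relative to the affine hull $\aff G$. The symbol $\vol_\ell$ denotes $\ell$-dimensional volume, with $\vol_0$ the counting measure. Constants may depend on the model, the prior and the true parameter, but not on $m$, $n$, $\eps$ or the varying parameter $\theta$.

\section{Main results}\label{sec:main}

\subsection*{Model description}
Fix $k\ge2$, $d\ge1$ and a distribution $P_\beta$ on $\Delta^{k-1}$. For $\theta=(\theta_1,\dots,\theta_k)\in(\Delta^d)^k$, let $G=G(\theta)=\conv(\theta_1,\dots,\theta_k)$, and let $Q_\theta$ be the law of $\eta=\sum_j\beta_j\theta_j$ when $\beta\sim P_\beta$. Draw $\eta_1,\dots,\eta_m$ independently from $Q_\theta$. Given these, draw $X_{i1},\dots,X_{in}\in\{0,\dots,d\}$ independently with probability vector $\eta_i$. The data $X=(X_{it})$ have probability mass function
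\begin{equation}\label{eq:lik}
P_\theta(x)=\prod_{i=1}^m\int\prod_{t=1}^n\Bigl(\sum_{j=1}^k\beta_j\theta_{j,x_{it}}\Bigr)\,dP_\beta(\beta).
\end{equation}

\subsection*{Asymptotic setting and metrics}
The data are generated from a true parameter $\theta^*$, with polytope $G_0$. We write $Q_*$, $P_*$ and $\E_*$ for the corresponding laws and expectation. The prior $\Pi$ on $\theta$ has support $\Theta\ni\theta^*$. Polytopes are compared in the Hausdorff and minimum-matching metrics,
\begin{align*}
\dH(G,G')&=\max_{v\in\extr G}d(v,G')\ \vee\max_{v'\in\extr G'}d(v',G),\\
\dM(G,G')&=\max_{v\in\extr G}d(v,\extr G')\ \vee\max_{v'\in\extr G'}d(v',\extr G).
\end{align*}
The first formula agrees with the usual definition because the distance to a convex set is a convex function. Clearly $\dH\le\dM$.

We keep the labels of \cite{N} for the assumptions.

\begin{assumptions}\leavevmode
\begin{itemize}
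\item[(S0)] Properties A1 and A2 of Section~\ref{sec:geom} hold for $G(\theta)$, uniformly over $\theta\in\Theta$.
\item[(S2)] There is $c>0$ such that $\Pi(\max_j\|\theta_j-\theta_j^*\|\le\eps)\ge c\,\eps^{kd}$ for all small $\eps$.
\item[(S3a)] ($\alpha$-regularity.) There are $\alpha\ge0$ and $c,\eps_0>0$ such that, for all $\theta\in\Theta$, $y\in\bd G$ and $0<\eps\le\eps_0$,
\[
Q_\theta(B(y,\eps))\ge c\,\eps^\alpha\vol_{\dim G}(G\cap B(y,\eps)).
\]
\end{itemize}
\end{assumptions}

\begin{theorem}\label{thm:main}
Assume \textup{(S0)}, \textup{(S2)} and \textup{(S3a)}, and let $p=(k-1)\wedge d$. There is a constant $C$ such that, for all $m,n\ge2$,
\begin{equation}\label{eq:main}
\E_*\,\Pi\bigl(\dM(G_0,G)\ge C\rho_{m,n}(p+\alpha)\bigm|X\bigr)\le\frac{C}{mn}.
\end{equation}
In particular, if $m,n\to\infty$ with $\log n=o(m)$, then
\[
\Pi\bigl(\dM(G_0,G)\ge 2C\delta_{m,n}\bigm|X\bigr)\longrightarrow0
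\]
in $P_*$-probability. Both statements also hold for $\dH$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The second statement is the conclusion of \cite[Theorem 1]{N}. That theorem assumes in addition that the $\theta_j$ stay away from the boundary of $\Delta^d$ (S1), that $P_\beta$ is symmetric (S3b), and that $n\ge\log m$. None of these is used here.
\item It is asked in \cite{N} whether consistency survives when $n$ leaves the range $\log\log m\le\log n=o(m)$. On the lower side it does: $n$ may tend to infinity arbitrarily slowly.
\item Property A2 serves only to pass from $\dH$ to $\dM$.
\end{enumerate}
\end{remarks}

\begin{theorem}\label{thm:second}
Assume \textup{(S0)}, \textup{(S2)}, \textup{(S3a)} and one of the following:
\begin{itemize}
\item[(a)] $G_0$ has exactly $k$ vertices;
\item[(b)] for some $r_0>0$ and all $\theta\in\Theta$, distinct vertices of $G(\theta)$ are at distance at least $r_0$.
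\end{itemize}
If $m,n\to\infty$ with $\log n=o(m)$, then the conclusions of Theorem~\ref{thm:main} eventually hold with $p$ replaced by $1$, both in \eqref{eq:main} and in \eqref{eq:old}.
\end{theorem}

\section{Geometric assumptions and basic lemmas}\label{sec:geom}

Uniformity in (S0) means that the constants $r>0$ and $\varphi\in(0,\pi/2]$ below do not depend on $\theta$.

\begin{propone}
$G$ has positive dimension and contains a ball of radius $r$ of $\aff G$.
\end{propone}

\begin{proptwo}
Every vertex $v$ of $G$ has a supporting hyperplane that makes an angle of at least $\varphi$ with each edge at $v$.
\end{proptwo}

Note that $\dim G\le p$. The outer ball that is also required in Property A1 of \cite{N} is not needed, since $\Delta^d$ has diameter $\sqrt2$. Theorem~\ref{thm:main} uses the following two facts, each of which has a proof of a few lines.

\begin{lemma}\label{lem:metric}
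If $G$ and $G'$ have Property \textup{A2}, then $\dM(G,G')\le(1+2/\sin\varphi)\,\dH(G,G')$.
\end{lemma}

\begin{lemma}\label{lem:mass}
Under Property \textup{A1} and \textup{(S3a)}, there is $a>0$ such that, for all $\theta\in\Theta$, $y\in\bd G$ and $0<\eps\le1$,
\[
Q_\theta(B(y,\eps))\ge a\,\eps^{\dim G+\alpha}\ge a\,\eps^{p+\alpha}.
\]
\end{lemma}

The last lemma is needed only for Theorem~\ref{thm:second}. It says that, when the vertices can be paired, moving one vertex moves a whole piece of a facet.

\begin{lemma}\label{lem:facet}
Under the assumptions of Theorem~\ref{thm:second}, there are constants $h_0,a_1,C_1>0$ and a finite family $\mathcal T$ of compact subsets of $G_0$ such that, for $0<\eps\le1$:
\begin{itemize}
\item[(a)] $Q_*(T_\eps)\ge a_1\eps^{1+\alpha}$ for every $T\in\mathcal T$;
\item[(b)] if $\theta\in\Theta$ and $C_1\eps<\dM(G_0,G)\le h_0$, then either $d(T,G)>3\eps$ for some $T\in\mathcal T$, or $Q_\theta\{\eta:d(\eta,G_0)>2\eps\}\ge a_1\eps^{1+\alpha}$.
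\end{itemize}
\end{lemma}

\section{An abstract posterior contraction theorem}\label{sec:abs}

The posterior discards a polytope that misses a region where the truth puts mass. It also discards a polytope that puts mass away from the truth.

\begin{theorem}\label{thm:abs}
Assume \textup{(S2)}, and fix $a,s,J>0$. There are constants $M,C$ such that the following holds for all $m,n\ge2$, with $\eps=M\rho_{m,n}(s)$. Let $\mathcal A$ be a family of at most $J$ Borel sets, each with $Q_*(A)\ge a\eps^s$. Let $W\subset\Theta$ be a Borel set such that each $\theta\in W$ satisfies at least one of
\begin{itemize}
\item[(i)] $d(A,G)>2\eps$ for some $A\in\mathcal A$;
\item[(ii)] $Q_\theta\{\eta:d(\eta,G_0)>2\eps\}\ge a\eps^s$.
\end{itemize}
Then $\E_*\,\Pi(W\mid X)\le C/(mn)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the marginal likelihood.} Let $c_*$ be the smallest nonzero number among the $\theta^*_{j,l}$. If $\max_j\|\theta_j-\theta_j^*\|\le c_*/(2mn)$, then $\theta_{j,l}\ge(1-\frac1{2mn})\theta^*_{j,l}$ for all $j,l$. By \eqref{eq:lik}, for every $x$,
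\[
P_\theta(x)\ge\Bigl(1-\frac1{2mn}\Bigr)^{mn}P_*(x)\ge\frac12P_*(x).
\]
Integrating over these $\theta$ and using (S2), we find a constant $K$ such that
\[
P_*(x)\le K(mn)^{kd}\int P_\theta(x)\,d\Pi(\theta)\qquad\text{for every }x.
\]
By Bayes' formula, $P_*(x)\,\Pi(W\mid x)\le K(mn)^{kd}\int_WP_\theta(x)\,d\Pi(\theta)$. Sum this over any set $E$ of data values, and bound the posterior by $1$ outside $E$:
\begin{equation}\label{eq:bayes}
\E_*\,\Pi(W\mid X)\le P_*(E^c)+K(mn)^{kd}\sup_{\theta\in W}P_\theta(E).
\end{equation}

\emph{Step 2: the counts.} Put $q=a\eps^s/3$. Let $\hat\eta_i\in\Delta^d$ be the vector of empirical frequencies of $X_{i1},\dots,X_{in}$, and let $N(A)=\#\{i:\hat\eta_i\in A\}$. Hoeffding's inequality \cite{Hoe} says that the mean of $n$ independent $[0,1]$-valued variables deviates from its expectation by more than $t$ with probability at most $2e^{-2nt^2}$. Applied to each coordinate, it gives
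\begin{equation}\label{eq:noise}
\Pr\bigl(\|\hat\eta_i-\eta_i\|>\eps\bigm|\eta_i\bigr)\le2(d+1)e^{-2n\eps^2/(d+1)}\le2(d+1)\,n^{-2M^2/(d+1)}\le q/2.
\end{equation}
The last inequality holds for all $n\ge2$ once $M$ is large, because $q\ge(a/3)n^{-s/2}$ for $M\ge2$. Since $mq\ge(a/3)M^s\log(mn)$, we may also take $M$ so large that
\[
e^{-mq/6}\le\xi:=(mn)^{-kd-1}.
\]

Each count $N$ is binomial with $m$ trials. If its success probability is $\lambda$, Markov's inequality gives
\begin{align*}
\lambda\ge2q:&\qquad\Pr(N\le mq)\le2^{mq}\,\E\,2^{-N}=2^{mq}(1-\lambda/2)^m\le(2/e)^{mq},\\
\lambda\le q/2:&\qquad\Pr(N>mq)\le2^{-mq}\,\E\,2^{N}=2^{-mq}(1+\lambda)^m\le(\sqrt e/2)^{mq}.
\end{align*}
Both bounds are at most $e^{-mq/6}\le\xi$. By \eqref{eq:noise}, $\hat\eta_i$ lies in $A_\eps$ with probability at least $Q_\theta(A)-q/2$, and lies outside $G_\eps$ with probability at most $q/2$. Hence, for every $\theta$,
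\begin{align}
P_\theta\bigl(N(A_\eps)\le mq\bigr)&\le\xi\qquad\text{whenever }Q_\theta(A)\ge3q,\label{eq:many}\\
P_\theta\bigl(N((G_\eps)^c)>mq\bigr)&\le\xi.\label{eq:few}
\end{align}

\emph{Step 3: the test.} Let $D=\{y:d(y,G_0)>\eps\}$, and take
\[
E=\{N(A_\eps)>mq\text{ for all }A\in\mathcal A\}\cap\{N(D)\le mq\}.
\]
By \eqref{eq:many} and \eqref{eq:few} at $\theta^*$, we have $P_*(E^c)\le(J+1)\xi$. Now let $\theta\in W$.

In case (i), $A_\eps\subset(G_\eps)^c$. So $E$ implies $N((G_\eps)^c)>mq$, and $P_\theta(E)\le\xi$ by \eqref{eq:few}.

In case (ii), the set $A'=\{\eta:d(\eta,G_0)>2\eps\}$ has $Q_\theta(A')\ge3q$ and $A'_\eps\subset D$. So $E$ implies $N(A'_\eps)\le mq$, and $P_\theta(E)\le\xi$ by \eqref{eq:many}.

Therefore \eqref{eq:bayes} yields $\E_*\,\Pi(W\mid X)\le(J+1+K)/(mn)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
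Apply Theorem~\ref{thm:abs} with $s=p+\alpha$, $J=k$, the constant $a$ of Lemma~\ref{lem:mass}, and
\[
\mathcal A=\{B(v,\eps):v\in\extr G_0\},\qquad W=\{\theta\in\Theta:\dH(G_0,G)>3\eps\}.
\]
We may assume $\eps\le1$, since otherwise $W$ is empty. The sets in $\mathcal A$ have the required mass by Lemma~\ref{lem:mass}. If $\theta\in W$, some vertex $v$ of one of the two polytopes is at distance more than $3\eps$ from the other. Then $B(v,\eps)$ is at distance more than $2\eps$ from that other polytope. If $v$ is a vertex of $G_0$, this is (i). If $v$ is a vertex of $G$, it gives (ii) by Lemma~\ref{lem:mass}. This proves \eqref{eq:main} for $\dH$, and Lemma~\ref{lem:metric} gives it for $\dM$.

For the second statement, let $b$ be the quantity in brackets in \eqref{eq:old}. Eventually $b\le1$. Since $s\ge1$,
\[
\rho_{m,n}(s)\le b^{1/s}+b^{1/2}\le2b^{1/s}=2\delta_{m,n}^2\le2\delta_{m,n}\qquad\text{if }s\ge2,
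\]
while for $1\le s<2$ we have $\rho_{m,n}(s)\le2b^{1/2}\le2b^{1/(2s)}=2\delta_{m,n}$. Markov's inequality finishes the proof.
\end{proof}

The same computation shows that $\rho_{m,n}(s)\le 2\delta_{m,n}^{\,s\wedge2}$. Thus the comparison with the square of \eqref{eq:old}, made in the abstract and the Introduction, refers to $p+\alpha\ge2$, which always holds if $k\ge3$ and $d\ge2$. For $p=1$ and $\alpha<1$ the bound is $2\delta_{m,n}^{1+\alpha}$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $\rho_{m,n}(p+\alpha)\to0$, Theorem~\ref{thm:main} shows that $\{\dM(G_0,G)>h_0\}$ has expected posterior mass $O(1/(mn))$. Apply Theorem~\ref{thm:abs} with $s=1+\alpha$, $a=a_1$, $J=|\mathcal T|$ and
\[
\mathcal A=\{T_\eps:T\in\mathcal T\},\qquad W=\{\theta\in\Theta:C_1\eps<\dM(G_0,G)\le h_0\}.
\]
Eventually $\eps\le1$, and then Lemma~\ref{lem:facet} verifies the hypotheses. This gives \eqref{eq:main} with $p$ replaced by $1$. The remaining assertions follow from $\dH\le\dM$ and the comparison of rates above.
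\end{proof}

\appendix
\section{Proofs of geometric lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
Let $h=\dH(G,G')$ and $v\in\extr G$. Let $u$ be the outer unit normal of the hyperplane in Property A2, so that $\ip{u}{v-x}\ge\|v-x\|\sin\varphi$ for $x$ on an edge at $v$. For any $x\in G$, the vector $x-v$ is a nonnegative combination of the edge directions at $v$ \cite[Lemma 3.6]{Z}. By the triangle inequality, the same bound therefore holds for all $x\in G$.

Let $v'$ be a vertex of $G'$ that maximizes $\ip{u}{\cdot}$, and take $x\in G$ with $\|x-v'\|\le h$. Since $G'$ has a point within $h$ of $v$, we have $\ip{u}{v-v'}\le h$, and so $\ip{u}{v-x}\le2h$. Hence $\|v-v'\|\le2h/\sin\varphi+h$. Now exchange $G$ and $G'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
As $G$ is convex with diameter less than $2$, the set $y+\frac\eps2(G-y)$ lies in $G\cap B(y,\eps)$. By Property A1, it contains a ball of radius $r\eps/2$ of $\aff G$. Thus (S3a) gives the bound for $\eps\le\eps_0$. Monotonicity in $\eps$ extends it to $\eps\le1$, with a smaller $a$.
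\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facet}]
Let $\ell=\dim G_0$.

\emph{Step 1: mass near a piece of the boundary.} Suppose that $\dim G=\ell$, that $S\subset\bd G$ is compact, and that $\pi$ is the orthogonal projection onto an affine space of dimension $\ell-1$. Choose a maximal set of points of $S$ with mutual distances greater than $2\eps$. The $2\eps$-balls around them cover $S$, so their number is at least a constant times $\eps^{1-\ell}\vol_{\ell-1}(\pi S)$. The $\eps$-balls around them are disjoint. By Lemma~\ref{lem:mass}, for some constant $c>0$,
\begin{equation}\label{eq:slab}
Q_\theta(S_\eps)\ge c\,\eps^{1+\alpha}\vol_{\ell-1}(\pi S).
\end{equation}

\emph{Step 2: the family $\mathcal T$.} Let $v$ be a vertex of $G_0$. Take the outer unit normals, within $\aff G_0$, of the facets through $v$, together with an orthonormal basis of the directions orthogonal to $\aff G_0$. These vectors span $\R^{d+1}$. So there is $\kappa\in(0,1]$ with the following property. For every vertex $v$ and every $w\in\R^{d+1}$, there are a facet $F\ni v$ and a unit vector $u$ such that
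\begin{equation}\label{eq:normal}
|\ip uw|\ge\kappa\|w\|,\qquad\ip{u}{\cdot-v}\le0\text{ on }G_0,\qquad\ip{u}{\cdot-v}=0\text{ on }F.
\end{equation}
Let $\gamma>0$ be the least distance from a vertex of $G_0$ to the convex hull of the other vertices. Put $t=\kappa\gamma/16\le\kappa/4$ and $C_1=6/\kappa$. Let $\mathcal T$ consist of the sets $v+t(F-v)$, where $F$ is a facet of $G_0$ and $v$ is a vertex of $F$. Part (a) follows from \eqref{eq:slab}, with $\pi$ the projection onto $\aff F$.

\emph{Step 3: pairing the vertices.} Take $h_0<\min(t,r)$, and also $h_0<r_0/2$ in case (b) of Theorem~\ref{thm:second}. Let $h=\dM(G_0,G)\in(C_1\eps,h_0]$, so that $3\eps<\kappa h/2$. The $h$-balls around the vertices of $G_0$ are disjoint, since $2h<\gamma$. Each contains a vertex of $G$, and together they contain all the vertices of $G$. Either hypothesis of Theorem~\ref{thm:second} forces each to contain exactly one. We obtain a bijection $y\mapsto y'$ from $\extr G_0$ to $\extr G$ with $\max_y\|y'-y\|=h$.

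Moreover, $\dim G=\ell$. Otherwise, the $r$-ball in the polytope of higher dimension would have a diameter orthogonal to the affine hull of the other polytope, and this would give $h\ge r$.

Choose a vertex $v$ for which $w=v'-v$ has norm $h$. Take $F$ and $u$ from \eqref{eq:normal}, and let $T=v+t(F-v)$. There are two cases.

\emph{Step 4: the case $\ip uw\le-\kappa h$.} We show that $d(T,G)>3\eps$. Suppose instead that $\|z-x\|\le3\eps$ for some $x\in T$ and some convex combination $z=\sum_y\lambda_yy'$. Put $z_0=\sum_y\lambda_yy\in G_0$. Then
\[
(1-\lambda_v)\gamma\le\|z_0-v\|\le h+3\eps+2t\le4t,
\]
so $1-\lambda_v\le\kappa/4$ and $\|z-z_0-w\|\le2h(1-\lambda_v)\le\kappa h/2$. By \eqref{eq:normal}, $\ip{u}{z_0-x}\le0$. Hence $\ip{u}{z-x}\le\ip uw+\kappa h/2<-3\eps$, a contradiction.

\emph{Step 5: the case $\ip uw\ge\kappa h$.} Let
\[
T'=\conv\{(1-t)v'+ty':y\in\extr F\}\subset G.
\]
Each of these generating points differs from the corresponding vertex $(1-t)v+ty$ of $T$ by $(1-t)w+t(y'-y)$. This vector has norm at most $h$ and lies within $2th\le\kappa h/2$ of $w$. Therefore $\ip{u}{\cdot-v}\ge\kappa h/2$ on $T'$. Also $\dH(\pi T',T)\le h$, where $\pi$ is the projection onto $\aff F$. Volume is continuous on compact convex sets, so by decreasing $h_0$ we can ensure that $\vol_{\ell-1}(\pi T')\ge\frac12\vol_{\ell-1}(T)$.

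Since $\dim G=\ell$, there is a nonzero vector $e$ parallel to $\aff G$ along which $\pi$ is constant. Choose its sign so that $\ip ue\ge0$, and slide each point of $T'$ in the direction $e$ until it reaches $\bd G$. This shows that
\[
S=\{z\in\bd G:\ip{u}{z-v}\ge\kappa h/2\}
\]
satisfies $\pi S\supset\pi T'$. By \eqref{eq:slab}, $Q_\theta(S_\eps)\ge a_1\eps^{1+\alpha}$ for a suitable constant $a_1>0$. On $S_\eps$ we have $\ip{u}{\cdot-v}>2\eps$, so by \eqref{eq:normal} every point of $S_\eps$ is at distance more than $2\eps$ from $G_0$. This proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BhK} C. Bhattacharyya and R. Kannan (2019). Finding a latent $k$-simplex in $O(k\cdot\mathrm{nnz}(\mathrm{data}))$ time via subset smoothing. arXiv:1904.06738.
\bibitem{BNJ} D. M. Blei, A. Y. Ng and M. I. Jordan (2003). Latent Dirichlet allocation. \emph{J. Mach. Learn. Res.} \textbf{3}, 993--1022.
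\bibitem{BK} A. Blum and A. Kalai (1999). Universal portfolios with and without transaction costs. \emph{Mach. Learn.} \textbf{35}, 193--205.
\bibitem{Bru} V.-E. Brunel (2019). Uniform behaviors of random polytopes under the Hausdorff metric. \emph{Bernoulli} \textbf{25}; arXiv:1503.01504.
\bibitem{CLN} S. Chakraborty, R. Lei and X. Nguyen (2024). Learning topic hierarchies by tree-directed latent variable models. arXiv:2408.14327.
\bibitem{Do} D. Do, S. Chakraborty, J. Terhorst and X. Nguyen (2025). Dirichlet moment tensors and the correspondence between admixture and mixture of product models. arXiv:2509.25441.
\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28}, 500--531.
\bibitem{GN} E. Gin\'e and R. Nickl (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} \textbf{39}, 2883--2911.
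\bibitem{Hoe} W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.
\bibitem{NH} V. Nguyen and N. Ho (2026). The geometry of latent recovery in Gaussian admixture models. arXiv:2612.03267.
\bibitem{N} X. Nguyen (2015). Posterior contraction of the population polytope in finite admixture models. \emph{Bernoulli} \textbf{21}, 618--646; arXiv:1206.0068.
\bibitem{PSD} J. K. Pritchard, M. Stephens and P. Donnelly (2000). Inference of population structure using multilocus genotype data. \emph{Genetics} \textbf{155}, 945--959.
\bibitem{Sch} L. Schwartz (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{4}, 10--26.
\bibitem{Tang} J. Tang, Z. Meng, X. Nguyen, Q. Mei and M. Zhang (2014). Understanding the limiting factors of topic modeling via posterior contraction analysis. \emph{Proc. 31st ICML}, PMLR \textbf{32}, 190--198.
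\bibitem{Wang} Y. Wang (2019). Convergence rates of latent topic models under relaxed identifiability conditions. \emph{Electron. J. Stat.} \textbf{13}; arXiv:1710.11070.
\bibitem{WS} W. H. Wong and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} \textbf{23}, 339--362.
\bibitem{Z} G. M. Ziegler (1995). \emph{Lectures on Polytopes}. Springer, New York.
\end{thebibliography}

\end{document}
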